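\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pf}{\par\normalfont\textit{Proof.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\afk}{\mathfrak a}
\newcommand{\pfk}{\mathfrak p}
\newcommand{\qfk}{\mathfrak q}
\newcommand{\rfk}{\mathfrak r}
\newcommand{\tm}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
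\title{On the Wedderburn cokernel of a twisted group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"unzer computed the colength of a twisted group ring $T\wr G$ in a maximal order, and asked for the
colengths of the individual quasiblocks. We express these in terms of discriminants and one matrix of
character values, and we show that the character table alone does not determine them. If the kernel
of the operation has order prime to the residue characteristic, or if $T$ has positive characteristic,
we describe the cokernel itself. For a separable residue field extension, this gives all its elementary
divisors in terms of higher ramification groups. Finally, we count the simple modules, for any residue
field and any $2$-cocycle, with no splitting hypothesis.
\end{abstract}

{\footnotesize\parskip0pt\tableofcontents}
\setcounter{section}{-1}

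\section{Introduction}

\subsection{Outline}

A finite group $G$ operates on a field $L$, with kernel $N$ and fixed field $K$. Put $H := G/N$,
$g := |G|$, $h := |H|$ and $n := |N|$. Let $S$ be a discrete valuation ring of $K$, with valuation $v$ and
residue field $\bar S$ of characteristic $p\geq 0$, and let $T$ be its integral closure in $L$. We
study the twisted group ring $\Lambda = T\wr_f G$, where $f$ is a $2$-cocycle with values in $T^\ast$.
The main case is $f = 1$.

Let $X_1,\dots,X_k$ be the simple modules of $L\wr_f G$. The image $\Lambda_i$ of $\Lambda$ in the
simple quotient that belongs to $X_i$ is called a \emph{quasiblock}. Choose a maximal order
$\Gamma_i\supseteq\Lambda_i$. For each $J\tm [1,k]$, the Wedderburn map
$\Lambda\to\Gamma_J := \prod_{i\in J}\Gamma_i$ has an image $\Lambda_J$ of finite colength.

The $H$-grading of $\Lambda$ passes to every $\Lambda_J$. Hence the discriminant of $\Lambda_J$ splits
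into a part due to $T/S$ and a part due to $N$, and this gives the length of $\Gamma_J/\Lambda_J$.
When the second part is trivial, an unramified base change and an idempotent reduce the quasiblock to a
twisted group ring with faithful operation. The maximal order becomes the stabilizer of a chain of
ideals, and we find bases adapted to both orders.

\subsection{Motivation}

To describe $\Lambda$ by congruences inside a product of matrix rings, one first describes the
quasiblocks and then the way they are glued. The total colength measures all congruences together.
It does not say how many belong to a given quasiblock, nor what their moduli are.

\subsection{Known results}

Let $K_i$ be the endomorphism skew field of $X_i$, of index $d_i$ and of dimension $r_i$ over $K$. Let
$x_i := \dim_{K_i}X_i$, and let $S_i\tm K_i$ be a maximal order. Write $\delta_{T/S}$ and $\delta_{S_i/S}$
for the valuations of the discriminants.

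For $f = 1$ and $n$ invertible in $K$, \textsc{K\"unzer} \cite[2.15]{K}, using a method of
\textsc{Plesken} \cite{P}, showed that the colength of $\Lambda$ in $\Gamma_{[1,k]}$ is
\begin{equation}\tag{K}
\frac12\Big(g(\delta_{T/S} + v(n)h) - \sum_{i\in[1,k]}x_i^2\big(\delta_{S_i/S} + v(x_id_i/h)r_i\big)\Big).
\end{equation}
He asked for the colength of $\Lambda_i$ in $\Gamma_i$ \cite[Question 2.16]{K}. For the total index of
an untwisted group ring, see also \textsc{Johnston} and \textsc{Torzewski} \cite[\S5]{JT}.

For $N = 1$, more is known.
\begin{itemize}
\item \textsc{K\"unzer} and \textsc{Weber} \cite[\S1.2]{KW1} diagonalized the embedding
$T\otimes_ST\to\prod_HT$ for a monogenic extension of discrete valuation rings, and evaluated the
result for cyclotomic extensions. This embedding is dual to the Wedderburn embedding of $T\wr H$. In
\cite{KW2}, they described $T\wr C_p$ by congruences, under a bound on the ramification.
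\item \textsc{Cliff} and \textsc{Weiss} \cite{CW} determined the minimal hereditary overorder of
$T\wr_fH$. \textsc{Ginosar} \cite{Gi} counted the simple modules when $T\wr_fH$ is itself hereditary
and the residue field extension is separable.
\end{itemize}

For arbitrary $N$, $f = 1$ and finite $\bar S$, the dimension of $Z(\Lambda/\Jac\Lambda)$ is given in
\cite[3.14]{K}. It equals the number of simple modules if these are all absolutely simple. Over a field
with trivial operation, the simple modules were counted by \textsc{Berman} and \textsc{Witt}, and with a
cocycle by \textsc{Reynolds} \cite{Re}. For nontrivial operations, see \textsc{Karpilovsky} \cite{Ka},
who works with the center, and \textsc{Taylor} \cite{Ta}, who relates the simple $L\wr G$-modules to
orbits of simple $LN$-modules and counts them for cyclotomic $L/K$.

\subsection{Results}

For the first two theorems, assume that $f = 1$ \emph{or} that $n$ is invertible in $K$. Let $\Theta_i$
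be the set of absolutely irreducible $f$-projective characters of $N$ that occur in $X_i$. They have
degree $n_i = x_id_i/h$. Let $\theta_J$ be the sum of the characters in $\bigcup_{i\in J}\Theta_i$, and
$\beta_J$ the sum of the squares of their degrees. Let $\tau_J$ be the $S$-length of the torsion part of
the cokernel of the matrix $(\theta_J(u_\nu u_{\nu'}^{-1}))_{\nu,\nu'\in N}$ over $T$, where $u_\nu$ is
the basis element attached to $\nu$.

\textbf{Theorem} (\ref{ThLength}, \ref{PropTau}, \ref{CorBlock}). \emph{For every $J\tm[1,k]$, the
colength of $\Lambda_J$ in $\Gamma_J$ is
\[
\frac12\Big(h(\beta_J\delta_{T/S} + \tau_J) - \sum_{i\in J}x_i^2\delta_{S_i/S}\Big).
\]
If $\operatorname{char}K > 0$, then $\tau_J = 0$. If $\operatorname{char}K = 0$, then
$\tau_J\leq h\sum_{i\in J}|\Theta_i|\,n_i^2\,v(n/n_i)$, with equality if and only if $\Lambda_J$ is a
direct factor of $\Lambda$.}

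The case $J = [1,k]$ contains (K). The case $J = \{i\}$ answers \cite[Question 2.16]{K}.

Next we pass from the length to the module. Fix a maximal ideal $\qfk$ of $T$, with ramification groups
$H_0\geq H_1\geq\cdots$ in $H$, and put $\rfk := \Jac T$. For $U\leq H_0$, let
\[
\varphi_U(j) := \sum_{a\geq0}\left\lfloor\frac{j}{[U:U\cap H_a]}\right\rfloor .
\]
For $\chi\in\Theta_i$, let $U_\chi$ be its stabilizer in $H_0$, and let $m_\chi$ be the ramification
index of $K_i$ over its center at the prime given by $\chi$ (\ref{NotChi}).

\textbf{Theorem} (\ref{ThElem}, \ref{CorElem}). \emph{Let $f = 1$, and let $T/\qfk$ be separable over
$\bar S$. Suppose that $\operatorname{char}K > 0$ or that $v(n_i) = v(n)$; the latter holds for all $i$
if $p\nmid n$. Then $U_\chi$ has a unique subgroup $U'_\chi$ of index $m_\chi$, and for every choice of
$\Gamma_i$ we have an isomorphism of $T$-modules}
\[
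\Gamma_i/\Lambda_i\;\cong\;\bigoplus_{\chi\in\Theta_i}\ \bigoplus_{j\in[0,|U'_\chi|-1]}
\big(T/\rfk^{\varphi_{U'_\chi}(j)}\big)^{hn_i^2/|U'_\chi|}.
\]
In (\ref{ThElem}) we also treat cocycles, inseparable residue field extensions, and, if $\bar S$ is perfect and $H_0$
is a $p$-group, skew fields of index divisible by $p$.

One would like to have closed formulas of the same kind in characteristic $0$ and positive defect.
This fails already for untwisted group rings. The elementary divisors may depend on the choice of the
maximal order (\ref{ExS3}), and for the colengths we have the following.

\textbf{Theorem} (\ref{ThTable}). \emph{For each odd prime $p$, there are two groups of order $p^{10}$
with the same character table, and for $p\geq5$ with the same power maps, whose group rings over
$\Z_{(p)}[\zeta_p]$ have different lists of quasiblock colengths.}

For the last result, $f$, $n$ and $\bar S$ are arbitrary. Let $I\leq D\leq G$ be the inertia and the
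decomposition group of $\qfk$, and let $F$ be an algebraic closure of $T/\qfk$. Let $W$ be the group of
pairs $(\rho,\gamma)\in D\times\Aut(F/\bar S)$ that agree on $T/\qfk$. It acts on the $p'$-elements of
$I$ by $\sigma\mapsto(\sigma^\rho)^{1/\kappa(\gamma)}$, where $\kappa$ is the cyclotomic character.

\textbf{Theorem} (\ref{ThCount}). \emph{The number of simple $\Lambda$-modules is the number of
$W$-orbits of $f$-regular $p'$-elements of $I$. If $f = 1$, then every $p'$-element is $f$-regular.}

\subsection{Conventions}

{\footnotesize
\begin{itemize}
\item[(i)] Modules are finitely generated right modules, counted up to isomorphism. Endomorphisms act
on the right.
\item[(ii)] We write $[a,b]$ for an interval in $\Z$, $(R)_m$ for a matrix ring, $M^m$ for a direct sum
of $m$ copies of a module, and $l(M)$ for its length over $S$.
\item[(iii)] If $p = 0$, every positive integer counts as prime to $p$.
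\item[(iv)] References to \cite{K} follow the numbering of the arXiv version.
\end{itemize}}

\section{Rational}

\subsection{The grading}

\begin{Notation}\normalfont
Let $f$ be a normalized $2$-cocycle of $G$ with values in $L^\ast$. The ring
$A := L\wr_fG = \bigoplus_{\sigma\in G}u_\sigma L$ is defined by
$u_\sigma u_\rho = u_{\sigma\rho}f(\sigma,\rho)$ and $yu_\sigma = u_\sigma y^\sigma$ for $y\in L$. Put
$B := \bigoplus_{\nu\in N}u_\nu L$. This is an $L$-algebra, on which $G$ acts by conjugation with the
$u_\sigma$. For $\sigma\in H$, we let $u_\sigma$ refer to a fixed representative in $G$, with
$u_1 = 1$. Thus $A = \bigoplus_{\sigma\in H}u_\sigma B$.
\end{Notation}

The next two lemmas are Clifford theory. Cf.\ \cite[1.25, 1.31]{K} and \cite[Th.~B]{Ta} for $f = 1$.

\begin{Lemma}\label{LemGraded}
Every ideal $\afk$ of $A$ equals $\bigoplus_{\sigma\in H}u_\sigma(\afk\cap B)$. The maximal ideals of
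$A$ correspond bijectively to the $G$-orbits of maximal ideals of $B$, the ideal $\afk\cap B$ being
the intersection over the orbit.
\pf
Left and right multiplication make $A$ a module over $L\otimes_KL\cong\prod_HL$. On $u_\sigma B$, the
element $y\otimes z$ acts as right multiplication by $y^\sigma z$. So the primitive idempotents of
$L\otimes_KL$ act as the projections to the $u_\sigma B$, and they preserve $\afk$. Hence the ideals of
$A$ correspond to the $G$-stable ideals of $B$. A proper $G$-stable ideal lies in the intersection over
some orbit of maximal ideals, and different orbits give comaximal intersections.
\end{Lemma}

Up to the end of section \ref{SecBN}, we \fbox{assume that $f = 1$ or that $n$ is invertible in $K$.}

Then $B/\Jac B$ is separable over $L$. If $n$ is invertible, this is Maschke's theorem. If $f = 1$ and
$\operatorname{char}K = p > 0$, then $B/\Jac B = L\otimes_{\F_p}(\F_pN/\Jac\F_pN)$, since $\F_p$ is perfect.

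\begin{Notation}\normalfont
Write $A/\Jac A = \prod_{i\in[1,k]}A_i$ with $A_i\cong(K_i)_{x_i}$. Put $c_i := [Z(K_i):K]$, so that
$r_i = c_id_i^2$. For $J\tm[1,k]$, let $A_J := \prod_{i\in J}A_i$, and let $B_J$ be the image of $B$
in $A_J$. An index $\{i\}$ is abbreviated to $i$. By (\ref{LemGraded}), the algebra
$B_J = \prod_{i\in J}B_i$ is a direct factor of $B/\Jac B$, and
\[
A_J = \bigoplus_{\sigma\in H}u_\sigma B_J .
\]
The centralizer of $L$ in $A_J$ is $B_J$, so $Z(A_J)\tm B_J$.

Let $\Omega\supseteq L$ be an algebraically closed field, and let $\Theta_i$ be the set of characters of
the simple $\Omega\otimes_LB_i$-modules. Then $\theta_J := \sum_{i\in J}\sum_{\chi\in\Theta_i}\chi$ is
the reduced trace $B_J\to L$. We also regard it as a map on $B$. Put $\beta_J := \dim_LB_J$.
\end{Notation}

\begin{Lemma}\label{LemTrace}
The $K$-algebra $A_J$ is separable, and the following holds.
\begin{itemize}
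\item[\rm(i)] Its reduced trace $\tr : A_J\to K$ vanishes on $u_\sigma B_J$ for
$\sigma\in H\setminus\{1\}$, and equals $\Tr_{L/K}\circ\,\theta_J$ on $B_J$.
\item[\rm(ii)] The set $\Theta_i$ consists of $c_i$ characters of degree $n_i := x_id_i/h$. Each of
them occurs $d_i$ times in $X_i\otimes_L\Omega$.
\end{itemize}
\pf
As a left $B_J$-module, $A_J$ is free on $(u_\rho)_{\rho\in H}$. Consider the morphism of $L$-algebras
\[
L\otimes_KA_J\longrightarrow\End_{B_J}A_J = (B_J)_h,\qquad y\otimes a\longmapsto(\xi\mapsto y\xi a).
\]
Its image contains the projections to the $B_Ju_\rho$ and the right multiplication by
$u_\rho^{-1}bu_\sigma$, which sends $u_\rho$ to $bu_\sigma$. So it is surjective, and bijective by
dimension. This proves separability.

For $\sigma\neq1$, the matrix of $u_\sigma b$ has zero diagonal. The matrix of $b\in B_J$ is diagonal
with entries $u_\rho bu_\rho^{-1}$, of reduced traces $\theta_J(b)^{\rho^{-1}}$. This gives (i).

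The algebra $\Omega\otimes_KA_i\cong(\Omega\otimes_LB_i)_h$ is a product of $c_i$ copies of
$(\Omega)_{x_id_i}$. Moreover, $X_i^{x_i}\cong A_i\cong B_i^h$ over $B_i$, so the multiplicity in (ii) is
$hn_i/x_i = d_i$.
\end{Lemma}

\subsection{Schur indices}

\begin{Lemma}\label{LemSchur}
Let $f = 1$, and let $p$ be a prime. Suppose that $\operatorname{char}K = p$, or that
$\operatorname{char}K = 0$ and $p\nmid n/n_i$. Then $p\nmid d_i$.
\pf
Let $\chi\in\Theta_i$. If $Y$ is a representation of $G$ over the prime field, then $Y\otimes L$ is an
$A$-module. By (\ref{LemTrace}\,ii), the index $d_i$ divides the composition multiplicity of $\chi$ in
$(Y\otimes\Omega)|_N$. We choose $Y$ so that this multiplicity is prime to $p$.

In characteristic $0$, let $Y$ be the permutation module on the cosets of a Sylow $p$-subgroup $Q$ of
$G$. The group $N$ has $[G:QN]$ orbits on these cosets, with Sylow $p$-subgroups of $N$ as stabilizers.
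Being of defect zero, $\chi$ vanishes on all elements of order divisible by $p$. So the multiplicity is
$[G:QN]\cdot n_i/|Q\cap N|$.

In characteristic $p$, let $Y_0$ be the simple $\F_pN$-module whose scalar extension contains $\chi$. It
contains $\chi$ once. Let $G'$ be the stabilizer of its isomorphism class in $G$, and let $Q$ be a
Sylow $p$-subgroup of $G'$. The obstruction to extending $Y_0$ to $QN$ lies in
$H^2(QN/N,\Aut_NY_0)$. This group is trivial, because $\Aut_NY_0$ is the unit group of a finite field of
characteristic $p$. Let $Y$ be induced from an extension. The multiplicity is $[G':QN]$.
\end{Lemma}

\section{Locally integral}

\subsection{The colength of a quasiblock}

\begin{Notation}\normalfont
From now on, $f$ takes values in $T^\ast$. Let $\pi$ be a uniformizer of $S$. The ring $T$ is a
principal ideal domain. Put $\Lambda := \bigoplus_{\sigma\in G}u_\sigma T$ and $\Delta := \Lambda\cap B$,
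with images $\Lambda_J$ and $\Delta_J$ in $A_J$. Choose maximal orders $\Gamma_i\cong(S_i)_{x_i}$
containing $\Lambda_i$, and put $\Gamma_J := \prod_{i\in J}\Gamma_i$.

Let $T^+$ be the dual of $T$ under $\Tr_{L/K}$, and $S_i^+$ the dual of $S_i$ under the reduced trace
$K_i\to K$. Then $\delta_{T/S} = l(T^+/T)$ and $\delta_{S_i/S} = l(S_i^+/S_i)$. Finally, let $\tau_J$ be
the $S$-length of the torsion submodule of the cokernel of
\[
M_J := \big(\theta_J(u_\nu u_{\nu'}^{-1})\big)_{\nu,\nu'\in N}\;\in\;(T)_n .
\]
\end{Notation}

\begin{Theorem}\label{ThLength}
For each $J\tm[1,k]$, we have
\[
l(\Gamma_J/\Lambda_J) = \frac12\Big(h(\beta_J\delta_{T/S} + \tau_J) - \sum_{i\in J}x_i^2\delta_{S_i/S}\Big).
\]
\pf
Denote duals with respect to $\tr$ by $\sharp$. In the chain
$\Lambda_J\tm\Gamma_J\tm\Gamma_J^\sharp\tm\Lambda_J^\sharp$, the two outer steps have equal length. Hence
\[
2\,l(\Gamma_J/\Lambda_J) = l(\Lambda_J^\sharp/\Lambda_J) - \sum_{i\in J}x_i^2\delta_{S_i/S}.
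\]
Let $\Delta_J^\vee := \{b\in B_J\mid\theta_J(\Delta_Jb)\tm T\}\cong\Hom_T(\Delta_J,T)$. The matrix $M_J$
represents the composite
\[
\Delta\longrightarrow\Delta_J\longrightarrow\Delta_J^\vee\longrightarrow\Hom_T(\Delta,T)
\]
of a surjection, the inclusion and a split injection. Therefore $\tau_J = l(\Delta_J^\vee/\Delta_J)$.

We have $\Lambda_J = \bigoplus_{\sigma\in H}u_\sigma\Delta_J = \bigoplus_{\sigma\in H}\Delta_Ju_\sigma^{-1}$.
By (\ref{LemTrace}\,i), an element $\sum u_\sigma b_\sigma$ with $b_\sigma\in B_J$ lies in
$\Lambda_J^\sharp$ if and only if $\Tr_{L/K}\theta_J(\Delta_Jb_\sigma)\tm S$ for all $\sigma$. Since
$\theta_J(\Delta_Jb_\sigma)$ is a $T$-module, this means that it lies in the principal fractional ideal
$T^+$. So $\Lambda_J^\sharp = \bigoplus_{\sigma\in H}u_\sigma\Delta_J^\vee T^+$, and
$l(\Lambda_J^\sharp/\Lambda_J) = h(\beta_J\delta_{T/S} + \tau_J)$.
\end{Theorem}

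\begin{Proposition}\label{PropTau}\mbox{}
\begin{itemize}
\item[\rm(i)] Let $n$ be invertible in $K$, and let $\eps_J\in B$ be the identity of the factor $A_J$ of
$A$. Then $v(n_i)\leq v(n)$ for all $i$, and
\[
\tau_J + l\big(\Delta_J/(\Delta\cap B_J)\big) = h\sum_{i\in J}c_in_i^2\,v(n/n_i).
\]
The second summand vanishes if and only if $\eps_J\in\Lambda$. In particular, $v(n_i) = v(n)$ implies
$\tau_i = 0$ and $\eps_i\in\Lambda$.
\item[\rm(ii)] If $\operatorname{char}K > 0$, then $\tau_J = 0$.
\end{itemize}
\pf
Ad (i). Here $B$ is semisimple, and hence so is $A$ by (\ref{LemGraded}). Let $\lambda(b)$ be the
coefficient of $u_1$ in $b\in B$. The lattice $\Delta$ is selfdual for the form $\lambda(bb')$. The trace
of the regular representation of $B$ is $n\lambda = \sum_in_i\theta_i$, so $n_i\neq0$ in $K$. Put
$z := \sum_{i\in J}(n/n_i)\eps_i$. Then $\theta_J(b) = \lambda(zb)$, and therefore
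\[
z\Delta_J\;\tm\;z\Delta_J^\vee = \Delta\cap B_J\;\tm\;\Delta_J = \Delta\eps_J .
\]
So $z$ is integral over $S$. The total length of this chain is the valuation of the $K$-linear
determinant of $z$ on $B_J$, which is the asserted right hand side.

Ad (ii). If $p\nmid n$, use (i). Otherwise $f = 1$, and $\Delta_{[1,k]} = T\otimes_{\F_p}(\F_pN/\Jac\F_pN)$.
The reduced trace form of the second factor is nondegenerate, so $\Delta_{[1,k]}$ is selfdual. A selfdual
order is maximal, as every overorder lies in its dual. Thus $\Delta_J$ is a direct factor of it, and is
selfdual as well.
\end{Proposition}

\begin{Corollary}\label{CorBlock}
We have
\[
l(\Gamma_J/\Lambda_J)\;\geq\;\frac12\sum_{i\in J}x_i^2\big(r_i\delta_{T/S}/h - \delta_{S_i/S}\big),
\]
with equality if $\operatorname{char}K > 0$. If $n$ is invertible in $K$, then
\[
l(\Gamma_J/\Lambda_J)\;\leq\;\frac12\sum_{i\in J}x_i^2\big(r_i\delta_{T/S}/h + r_iv(n/n_i) - \delta_{S_i/S}\big),
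\]
with equality if and only if $\eps_J\in\Lambda$.
\pf
Use $\beta_J = \sum_{i\in J}c_in_i^2$ and $h^2c_in_i^2 = r_ix_i^2$.
\end{Corollary}

For $J = [1,k]$, the last equality is (K), since $\sum_ir_ix_i^2 = gh$. So (K) holds block by block,
and for every cocycle.

\subsection{Reduction to a faithful operation}

\begin{Remark}\label{RemFacts}\normalfont
We use the following facts from \cite[\S\S\,13, 18, 39]{R}.
\begin{itemize}
\item[(i)] For a central skew field of index $d$ over a complete discretely valued field, the product of
ramification index and residue degree is $d^2$, and the ramification index is at most $d$.
\item[(ii)] A maximal order $\Gamma$ in a separable algebra over a discrete valuation ring has radical
$\Pi\Gamma = \Gamma\Pi$ for some $\Pi\in\Gamma$.
\item[(iii)] Over a complete discrete valuation ring, an order $\Gamma$ in a central simple algebra with
invertible radical is hereditary. It is then the common stabilizer of the lattices $M(\Jac\Gamma)^j$,
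$j\in\Z$, where $M$ is any full $\Gamma$-lattice in the simple module.
\end{itemize}
Suppose that the residue field of the center in (i) is separably closed. Then the residue degree is a
power of $p$, and it is $1$ if that residue field is perfect. So if $p\nmid d$, or if that residue field
is perfect, then $d^2\leq d$, that is, $d = 1$.
\end{Remark}

\begin{Notation}\label{NotTilde}\normalfont
Let $\tilde S$ be the completion of the strict henselization of $S$. It has uniformizer $\pi$, and its
residue field is a separable closure of $\bar S$. Since separable field extensions preserve
semisimplicity, $\tilde S\otimes_S-$ takes the radical of an $S$-order to the radical.

In particular, $\tilde S\otimes_ST$ is a product of complete discrete valuation rings. They are permuted
transitively by $H$. Fix a factor $T'$ over $\qfk$. Its maximal ideal is $\qfk T'$, and its stabilizer
is the inertia group $H_0$, which acts faithfully on it. Let $L'$ be its field of fractions, and take
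$\Omega\supseteq L'$.

Let $U\leq H_0$, let $K'$ be its fixed field in $L'$, and let $\varpi$ be a uniformizer of $K'$. If
$\varpi T' = \afk^m$ for an ideal $\afk$ of $T'$, we put
\[
\Gamma(U,m) := \{\xi\in\End_{K'}L'\mid\afk^j\xi\tm\afk^j\text{ for all }j\in\Z\},\qquad
C(U,m) := \Gamma(U,m)/(T'\wr U).
\]
Here $L'\wr U$ is identified with $\End_{K'}L'$, and $C(U,m)$ is a right $T'$-module. Note that $C(U,1)$
is the cokernel of the Wedderburn embedding of $T'\wr U$.
\end{Notation}

\begin{Lemma}\label{LemSplit}
If $\tau_i = 0$, then $T'\otimes_T\Delta_i\cong\prod_{\chi\in\Theta_i}(T')_{n_i}$.
\pf
This order is selfdual for the reduced trace. It stays so over the valuation ring of a finite splitting
field, where it is therefore maximal, and thus a product of full matrix rings. Hence its reduction modulo
$\qfk$ is a separable algebra over a separably closed field, and so a product of matrix rings over that
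field. The matrix units lift, since $T'$ is complete.
\end{Lemma}

\begin{Notation}\label{NotChi}\normalfont
Suppose that $\tau_i = 0$. Conjugation with the $u_\sigma$ lets $H_0$ permute the factors in
(\ref{LemSplit}). Let $U_\chi\leq H_0$ be the stabilizer of the factor of $\chi$.

The central character of $\chi$ maps $Z(\Gamma_i)$ to $T'$. Let $\pfk_\chi$ be the preimage of
$\qfk T'$. Define $m_\chi$ by $\pfk_\chi\Gamma_i = \mathfrak P^{m_\chi}$, where $\mathfrak P$ is the
maximal ideal of $\Gamma_i$ over $\pfk_\chi$. This is the ramification index of the skew field part of
the $\pfk_\chi$-adic completion of $K_i$. It divides $d_i^2$ by (\ref{RemFacts}\,i). For finite $\bar S$,
it is the local Schur index.
\end{Notation}

\begin{Proposition}\label{PropRed}
Suppose that $\tau_i = 0$, and that $p\nmid d_i$ or $\bar S$ is perfect. Then $C(U_\chi,m_\chi)$ is
defined, and
\[
(\Gamma_i/\Lambda_i)\otimes_TT'\;\cong\;\bigoplus_{\chi\in\Theta_i}C(U_\chi,m_\chi)^{hn_i^2/|U_\chi|}.
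\]
\pf
Let $\tilde\Delta$, $\tilde\Lambda$, $\tilde\Gamma$, $\tilde A$ be the scalar extensions of $\Delta_i$,
$\Lambda_i$, $\Gamma_i$, $A_i$ to $\tilde S$, and let $\tilde C := \tilde\Gamma/\tilde\Lambda$.

\emph{Step 1: passing to a corner.} By (\ref{LemSplit}) and conjugation, $\tilde\Delta$ is a product of
matrix rings of size $n_i$. Decompose $1$ into their diagonal matrix units. Let $\eta = \eta_\chi$ be one
of these in the factor over $T'$ that belongs to $\chi$. Write $U := U_\chi$ and $m := m_\chi$.

Let $\eta_1$ be any of the diagonal units. Since $\tilde\Lambda = \bigoplus_{\sigma\in H}u_\sigma\tilde\Delta$,
we have $\eta_1\tilde A\eta = 0$ unless $\eta_1$ lies in one of the $h/|U|$ factors conjugate to that of
$\eta$. If it does, then $\eta_1 = w\eta w^{-1}$ for a unit $w$ of $\tilde\Lambda$, and left
multiplication by $w$ is a $T'$-linear isomorphism $\eta\tilde C\eta\to\eta_1\tilde C\eta$. Moreover, the
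$n_i$ diagonal units in the factor of $\chi$ are conjugate under units of $\tilde\Delta$, and these
commute with $T'$. Thus
\[
(\Gamma_i/\Lambda_i)\otimes_TT'\cong\bigoplus_{\chi\in\Theta_i}(\eta_\chi\tilde C\eta_\chi)^{hn_i^2/|U_\chi|}.
\]

\emph{Step 2: the corner of $\tilde\Lambda$.} If $\sigma\notin U$, then $\eta u_\sigma\tilde\Delta\eta = 0$.
If $\sigma\in U$, then $u_\sigma\tilde\Delta$ contains a unit that commutes with $\eta$. So
$\eta\tilde\Lambda\eta = \bigoplus_{\sigma\in U}w_\sigma T'$, with units $w_\sigma$ of this ring that
induce $\sigma$ on $T'$. Hence $\eta\tilde A\eta$ is central simple over the fixed field $K'$ of $U$. It
is a corner of the simple factor $A' = K'\otimes_{Z(A_i)}A_i$ of $\tilde A$, formed via the central
character of $\chi$. The index of $A'$ divides $d_i$, so it is $1$ by (\ref{RemFacts}).

Let $X'$ be the simple $A'$-module, and let $M\tm X'$ be a full $\tilde\Gamma$-lattice. Then $X'\eta$ has
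dimension $1$ over $L'$. Identify it with $L'$ in such a way that $M\eta = T'$. After multiplying
$w_\sigma$ by a unit of $T'$, it fixes $1\in L'$, and so acts as $\sigma$. This identifies
$\eta\tilde\Lambda\eta$ with $T'\wr U\tm\End_{K'}L'$.

\emph{Step 3: the corner of $\tilde\Gamma$.} As in (\ref{NotTilde}), the valuation ring of $K'$ is a factor
of $\tilde S\otimes_SZ(\Gamma_i)$, and its maximal ideal $(\varpi)$ is generated by $\pfk_\chi$. Let
$\Gamma'\tm A'$ be the corresponding factor of $\tilde\Gamma$. Choose $\Pi$ for $\Gamma_i$ as in
(\ref{RemFacts}\,ii). Then $\Jac\Gamma' = \Pi\Gamma' = \Gamma'\Pi$ and $\Pi^m\Gamma' = \varpi\Gamma'$. By
(\ref{RemFacts}\,iii), $\Gamma'$ is the stabilizer of the lattices $M\Pi^j$. So $\eta\tilde\Gamma\eta$
is the stabilizer in $\eta\tilde A\eta$ of the fractional ideals $M\Pi^j\eta$.

All quotients $M\Pi^j/M\Pi^{j+1}$ have the same length over $\tilde S$. The identity of $A'$ is a sum of
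orthogonal idempotents conjugate to $\eta$ under units of $\tilde\Lambda$. Hence all quotients
$M\Pi^j\eta/M\Pi^{j+1}\eta$ have the same length, too. So $M\Pi^j\eta = \afk^j$ for an ideal $\afk$ with
$\afk^m = \varpi T'$, and $\eta\tilde\Gamma\eta = \Gamma(U,m)$.
\end{Proposition}

\subsection{Elementary divisors}

\begin{Notation}\label{NotPhi}\normalfont
Keep $U$, $K'$, $\varpi$ and $\afk$ as in (\ref{NotTilde}). Let $t$ be a uniformizer of $T'$. For
$a\geq0$, put
\[
H_a := \{\sigma\in H\mid y^\sigma - y\in\qfk^{a+1}\text{ for all }y\in T\},\qquad
\iota_a := [U:U\cap H_a].
\]
For $j\in[0,|U|-1]$, put $\varphi_U(j) := \sum_{a\geq0}\lfloor j/\iota_a\rfloor$.

Enumerate $U = \{\sigma_0,\dots,\sigma_{|U|-1}\}$ so that, for every $a$, the elements $\sigma_b$ and
$\sigma_c$ agree modulo $U\cap H_a$ if and only if $b\equiv c\pmod{\iota_a}$. To do so, multiply
transversals of the successive steps of the filtration, the first step giving the lowest digit. Put
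$P_j(X) := \prod_{c<j}(X - t^{\sigma_c})$.
\end{Notation}

The proof of the next lemma is the Vandermonde argument of \cite[\S1.2]{KW1}, applied to this
enumeration. Cf.\ also the $P$-orderings of \textsc{Bhargava} \cite{Bh}.

\begin{Lemma}\label{LemVand}
If $T/\qfk$ is separable over $\bar S$, then $C(U,1)\cong\bigoplus_{j\in[0,|U|-1]}T'/t^{\varphi_U(j)}T'$.
\pf
The extension $L'/K'$ is totally ramified, so $1,t,\dots,t^{|U|-1}$ is an integral basis. Evaluation on
it identifies $\Gamma(U,1)$ with $T'^{|U|}$, and $T'\wr U$ with the row span of
$((t^{\sigma_b})^j)_{b,j}$. Column operations turn this into the triangular matrix
$(P_j(t^{\sigma_b}))_{b,j}$.

The valuation of $t^{\sigma_b} - t^{\sigma_c}$ is the number of $a\geq0$ with $b\equiv c\pmod{\iota_a}$.
So for $b\geq j$, the valuation of $P_j(t^{\sigma_b})$ is
\[
\sum_{a\geq0}\#\{c\in[0,j-1]\mid c\equiv b\ (\mathrm{mod}\ \iota_a)\}\;\geq\;\varphi_U(j),
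\]
with equality for $b = j$. Dividing column $j$ by $t^{\varphi_U(j)}$ leaves an invertible matrix.
\end{Lemma}

\begin{Lemma}\label{LemTame}
If $p\nmid m$, then $U$ has a unique subgroup $U'$ of index $m$, and $C(U,m)\cong C(U',1)^m$.
\pf
By Hensel's lemma, $\tilde S$ contains the $m$th roots of unity, and every unit of $T'$ is an $m$th
power. So $\afk = sT'$ with $s^m = \varpi$. The extension $K'(s)/K'$ is cyclic of degree $m$. Let $U'$
be the stabilizer of $s$. It is the only subgroup of index $m$, because an inertia group is an extension
of a cyclic group by a normal $p$-subgroup.

Conjugation by $s$ preserves $\Gamma(U,m)$. On $\sigma L'$, it acts as the $m$th root of unity
$s^\sigma/s$. Its eigenspaces are thus the $\sigma(L'\wr U')$, for $\sigma\in U/U'$. Since $m$ is a unit,
$\Gamma(U,m)$ is the direct sum of its intersections with them. The intersection with
$L'\wr U' = \End_{K'(s)}L'$ is the stabilizer $\Gamma(U',1)$ of $T'$. As each $\sigma$ is a unit of
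$\Gamma(U,m)$, we get
\[
\Gamma(U,m) = \bigoplus_{\sigma\in U/U'}\sigma\,\Gamma(U',1)\;\supseteq\;
\bigoplus_{\sigma\in U/U'}\sigma\,(T'\wr U') = T'\wr U .
\]
\end{Lemma}

If $p$ divides $m$, there is no such decomposition. We use instead products of operators indexed by
$p$-adic digits, as in the theory of Galois scaffolds \cite{BCE}.

\begin{Lemma}\label{LemWild}
Let $T/\qfk$ be separable over $\bar S$, let $p > 0$, and let $U$ be a $p$-group. Put $o := |U|/m$. Then
\[
C(U,m)\cong\bigoplus_{j\in[0,|U|-1]}T'/t^{\varphi_U(j) - o\lfloor j/o\rfloor}T'.
\]
\pf
Here $\afk = t^oT'$. Write $\bar j := j - o\lfloor j/o\rfloor$, and let $\Xi := \Gamma(U,|U|)$ be the
stabilizer of all ideals. In the basis $1,t,\dots,t^{|U|-1}$, the order $\Gamma(U,m)$ consists of the
integral matrices that are block triangular modulo $\varpi$, with blocks of size $o$. So $\Xi$ has
$T'$-colength $\sum_j\bar j$ in $\Gamma(U,m)$. The case $m = 1$ and (\ref{LemVand}) show that $T'\wr U$
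has colength $\sum_j(\varphi_U(j) - j)$ in $\Xi$.

Consider the divided difference
\[
D_j := \sum_{b\in[0,j]}\sigma_b\prod_{c\in[0,j]\setminus\{b\}}(t^{\sigma_b} - t^{\sigma_c})^{-1}.
\]
Counting as in (\ref{LemVand}), the denominators have valuation at most $\varphi_U(j)$. So
$D_jt^{\varphi_U(j)}\in T'\wr U$. For $P\in K'[X]$, Lagrange interpolation shows that $P(t)D_j$ is the
coefficient of $X^j$ in the remainder of $P$ modulo $P_{j+1}$. In particular, for $a\geq0$, the element
$(t^a)D_j$ is the complete symmetric polynomial of degree $a-j$ in $t^{\sigma_0},\dots,t^{\sigma_j}$.
Since $U$ is a $p$-group, $t^{\sigma_b}\equiv t\pmod{t^2}$, and thus
\begin{equation}\tag{$*$}
(t^a)D_j\equiv\binom aj t^{a-j}\pmod{t^{a-j+1}T'}.
\end{equation}
Hence $D_jt^j\in\Xi$.

We claim that $D_j\in\Gamma(U,m)$ if $2j\leq o$. Substituting $X = t + t^2Y$ turns $P_{j+1}$ into a
scalar multiple of a monic polynomial in $T'[Y]$. So the remainder of $(X-t)^o$ modulo $P_{j+1}$ lies in
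$t^{2o-2j}T'[X]\tm t^oT'[X]$. Since $o$ is a power of $p$ and $p\in t^oT'$, it follows that $X^o$ lies
in the ideal $(t^o,P_{j+1})$. Hence $X^{ob}\in(t^{ob},P_{j+1})$ for $b\geq0$, and $D_j$ preserves $\afk^b$.
Negative $b$ follow by $K'$-linearity.

Put $E_c := D_{p^c}$ if $p^c < o$, and $E_c := D_{p^c}t^{p^c}$ if $o\leq p^c < |U|$. For
$j = \sum_cj_cp^c < |U|$ with $j_c\in[0,p-1]$, let
\[
\Psi_j := E_0^{j_0}E_1^{j_1}\cdots\;\in\;\Gamma(U,m).
\]
The element $t$ normalizes $\Xi$ and $T'\wr U$. Moreover, $\varphi_U(j) = \sum_cj_c\varphi_U(p^c)$, since
the $\iota_a$ are powers of $p$. Therefore
\[
\Psi_jt^{\bar j}\in\Xi\qquad\text{and}\qquad\Psi_jt^{\varphi_U(j) - j + \bar j}\in T'\wr U .
\]
The action on the quotients $t^aT'/t^{a+1}T'$ identifies $\Xi/\Xi t$ with the space of functions
$[0,|U|-1]\to T'/tT'$. If $a$ has digits $a_c$, then $\binom a{p^c}\equiv a_c\pmod p$. So by ($*$), the
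element $\Psi_jt^{\bar j}$ gives the function
\[
a\longmapsto\prod_{p^c<o}a_c(a_c-1)\cdots(a_c-j_c+1)\cdot\prod_{p^c\geq o}a_c^{j_c}.
\]
These functions form a basis. By Nakayama's lemma, the $\Psi_jt^{\bar j}$ form a $T'$-basis of $\Xi$.
The two colengths found at the beginning now show that the $\Psi_j$ form a basis of $\Gamma(U,m)$, and
that the $\Psi_jt^{\varphi_U(j) - j + \bar j}$ form a basis of $T'\wr U$.
\end{Lemma}

\begin{Theorem}\label{ThElem}
Suppose that $\tau_i = 0$. Put $o_\chi := |U_\chi|/m_\chi$ and $\rfk := \Jac T$.
\begin{itemize}
\item[\rm(i)] Let $p\nmid d_i$, and let $U'_\chi\leq U_\chi$ be the subgroup of index $m_\chi$. Then
\[
(\Gamma_i/\Lambda_i)\otimes_TT'\cong\bigoplus_{\chi\in\Theta_i}C(U'_\chi,1)^{hn_i^2/o_\chi}.
\]
If, in addition, $T/\qfk$ is separable over $\bar S$, then
\[
\Gamma_i/\Lambda_i\cong\bigoplus_{\chi\in\Theta_i}\ \bigoplus_{j\in[0,o_\chi-1]}
\big(T/\rfk^{\varphi_{U'_\chi}(j)}\big)^{hn_i^2/o_\chi}.
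\]
\item[\rm(ii)] Let $\bar S$ be perfect of characteristic $p > 0$, and let $H_0$ be a $p$-group. Then, for
any $d_i$,
\[
\Gamma_i/\Lambda_i\cong\bigoplus_{\chi\in\Theta_i}\ \bigoplus_{j\in[0,|U_\chi|-1]}
\big(T/\rfk^{\varphi_{U_\chi}(j) - o_\chi\lfloor j/o_\chi\rfloor}\big)^{hn_i^2/|U_\chi|}.
\]
\end{itemize}
\pf
After tensoring with $T'$, this is (\ref{PropRed}) together with (\ref{LemVand}, \ref{LemTame},
\ref{LemWild}). Since $\qfk T'$ is the maximal ideal of $T'$, this determines the elementary divisors of
the right $T$-module $\Gamma_i/\Lambda_i$ at $\qfk$. Right multiplication by the $u_\sigma$ shows that
the exponents are the same at all maximal ideals of $T$.
\end{Theorem}

\begin{Corollary}\label{CorElem}
Let $f = 1$. Suppose that $\operatorname{char}K > 0$ or that $v(n_i) = v(n)$. Then {\rm(\ref{ThElem}\,i)}
applies, and $U_\chi$ is the stabilizer of $\chi$ under the usual conjugation action of $H_0$. If
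$\operatorname{char}K > 0$ or $p\nmid n$, this covers all $i$, and the cokernel of
$\Lambda\to\Gamma_{[1,k]}$ is $\bigoplus_i\Gamma_i/\Lambda_i$.
\pf
We have $\tau_i = 0$ by (\ref{PropTau}) and $p\nmid d_i$ by (\ref{LemSchur}). The values of $\chi$ on $N$
are zero or sums of roots of unity of order prime to $p$. So they lie in $\tilde S$ and are fixed by
$H_0$. In the last case, $\Lambda_{[1,k]} = \prod_i\Lambda_i$ by (\ref{PropTau}) and its proof.
\end{Corollary}

Outside the range of (\ref{CorElem}), it may happen that $\tau_i = 0$, that $p$ divides $m_\chi$ and that
$U_\chi$ is not a $p$-group. We do not determine the elementary divisors in that case.

\subsection{(Counter)examples}

\begin{Example}\normalfont
Let $p\geq3$, $S = \Z_{(p)}$, $f = 1$, and let $G = C_{p^2}$ act with kernel $C_p$ on the subfield $L$ of
degree $p$ of $\Q(\zeta_{p^2})$. By \cite[1.35]{K}, $A\cong(\Q)_p\times(\Q(\zeta_p))_p$. We have
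$\delta_{T/S} = 2(p-1)$ and $\delta_{S_2/S} = p-2$. The matrix $M_2$ has entries $p-1$ on the diagonal and
$-1$ elsewhere. Its Smith form is $(1,p,\dots,p,0)$, so $\tau_2 = p(p-2)$, whereas $\tau_1 = 0$. The two
quasiblocks have colengths $p(p-1)$ and $p(p-1)^2$. The total colength is $p^3$.
\end{Example}

\begin{Example}\normalfont
Let $S = \Z_{(3)}$, $f = 1$, and let $G = C_{12}$ act with kernel $C_2$ on $L = \Q(\zeta_9)$. The groups
$H_0,H_1,H_2,H_3$ have orders $6,3,3,1$. For the trivial character of $N$, we get the exponents
$0,1,4,5,8,9$, as in \cite{KW1}. The other character gives the cyclic algebra with parameter $-1$. As $-1$
is not a norm from $\Q_3(\zeta_9)$, we have $m_\chi = 2$ and $U'_\chi = C_3$. So
$\Gamma_2/\Lambda_2\cong(T/\rfk^3\oplus T/\rfk^6)^2$. Its length $18 = \frac12(6\cdot9 - 3^2\cdot2)$
agrees with (\ref{ThLength}).
\end{Example}

\begin{Example}\label{ExS3}\normalfont
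Let $S = T = \Z_{(3)}[\pi]$ with $\pi^2 = 3$, and let $G = N$ be the symmetric group of degree $3$. The
well-known description of this group ring is
\[
SG\cong\Big\{\Big(a,\begin{pmatrix}b&c\\c'&b'\end{pmatrix},a'\Big)\in S\times(S)_2\times S\ \Big|\
a - b,\ a' - b',\ c\in3S\Big\}.
\]
With the maximal order $(S)_2$ in the middle, the cokernel is $(S/\pi^2)^3$. With
$\left(\begin{smallmatrix}S&\pi S\\\pi^{-1}S&S\end{smallmatrix}\right)$, it is
$(S/\pi^2)^2\oplus(S/\pi)^2$. For the middle quasiblock alone, we get $S/\pi^2$ and $(S/\pi)^2$.
\end{Example}

\subsection{Quasiblocks and the character table}

We build two groups from the planar functions $s^2$ and $s^{p+1}$. They are central extensions of groups
of class $2$ of a kind known to share character tables \cite{Le}. We separate them by Stickelberger's
theorem, which is used in a similar way to distinguish difference sets \cite{EHKX}.

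\begin{Notation}\normalfont
The notation of this subsection is local to it. Let $p$ be an odd prime, $q := p^3$, $\zeta := \zeta_p$,
$\Tr := \Tr_{\F_q/\F_p}$ and $d\in\{2,p+1\}$. For $s,z\in\F_q$, put $s\circ z := (s+z)^d - s^d - z^d$. This
is $2sz$ or $s^pz + sz^p$. It is biadditive and has no zero divisors, since $y^p = -y$ implies
$y = y^q = -y$.

Let $E^{(d)}$ be the additive group of the functions
\[
[a,b,c] : \F_q\to\F_p,\quad s\mapsto a + \Tr(bs + cs^d)\qquad(a\in\F_p,\ b,c\in\F_q).
\]
For $\phi = [a,b,c]$, we have
\begin{equation}\tag{$**$}
\phi(s+z) - \phi(s) = \Tr(c(s\circ z)) + \Tr(bz + cz^d).
\end{equation}
If one of $c,z$ is fixed and nonzero and the other runs through $\F_q$, then the first summand runs once
through all linear forms in $s$. In particular, $\phi$ determines $a,b,c$. Translations preserve
$E^{(d)}$, and we obtain a group $G^{(d)} := E^{(d)}\rtimes\F_q$ of order $p^{10}$.
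\end{Notation}

\begin{Lemma}\label{LemTable}
The groups $G^{(2)}$ and $G^{(p+1)}$ have the same character table. For $p\geq5$, the identification of
the tables respects the power maps.
\pf
The affine functions form a normal subgroup with quotient $\F_q^2$, in the coordinates $(c,z)$. By
($**$), each of its cosets with $z\neq0$ is a single class. A function with $c\neq0$ has exactly one
translate of the form $[a,0,c]$. The remaining classes are $\{[a,b,0]\mid a\in\F_p\}$ for $b\neq0$, and
the central elements $[a,0,0]$.

Consider the following linear characters of $E^{(d)}$, evaluated at $\phi = [a,b,c]$, where $s\in\F_q$:
\[
\zeta^{\Tr(bw + c(s\circ w))}\quad(w\in\F_q^\ast),\qquad\qquad
\zeta^{\alpha\phi(s) + \Tr(cw)}\quad(\alpha\in\F_p^\ast,\ w\in\F_q).
\]
They are pairwise distinct, and letting $s$ vary gives an orbit of length $q$. So they induce to
distinct irreducible characters $\psi_w$ and $\chi_{\alpha,w}$ of degree $q$. Together with the $q^2$
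linear characters of the quotient $\F_q^2$, the squares of the degrees add up to $pq^3$. The table is
\[
\begin{array}{c|cccc}
 & [a,0,0] & [0,b,0],\ b\neq0 & [a,0,c],\ c\neq0 & (c,z),\ z\neq0\\\hline
\lambda_{w,w'} & 1 & 1 & \zeta^{\Tr(cw)} & \zeta^{\Tr(cw + zw')}\\
\psi_w & q & q\zeta^{\Tr(bw)} & 0 & 0\\
\chi_{\alpha,w} & q\zeta^{\alpha a} & 0 & \zeta^{\alpha a + \Tr(cw)}\sum_s\zeta^{\alpha\Tr(cs^d)} & 0
\end{array}
\]
Since $\gcd(d,q-1) = 2$, the power $s^d$ runs twice through the nonzero squares as $s$ runs through
$\F_q^\ast$. So the table does not depend on $d$.

For $p\geq5$, we have $\sum_{j\in\F_p}\phi(s + jz) = 0$, the summand being a polynomial of degree at most
$2 < p-1$ in $j$. So both groups have exponent $p$. The power maps prime to $p$ are given by the Galois
action on the table.
\end{Lemma}

\begin{Theorem}\label{ThTable}
Let $S = \Z_{(p)}[\zeta]$. The quasiblock of $SG^{(d)}$ that belongs to $\chi_{\alpha,w}$ has colength
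\[
p^3\cdot\frac{3p^2(p^2-1)}4\quad\text{if }d = 2,\qquad\qquad
p^3\cdot\frac{13p^4 - 8p^3 - 4p^2 - 1}{16}\quad\text{if }d = p+1 .
\]
These numbers differ, whereas the colengths of the other quasiblocks do not depend on $d$. So the
character table, even together with the power maps, does not determine the quasiblock colengths.
\pf
Colengths are unchanged if we replace $S$ by $\Z_p[\zeta,\zeta_{q-1}]$, which has the same uniformizer
$\pi = \zeta - 1$. Let $\Phi$ be the ring of functions $\F_q\to S$. The induced representations are realized
on $\Phi$, with $\F_q$ acting by translations and $E^{(d)}$ by multiplications. The maximal order
$\End_S\Phi$ is free over $\Phi$ on the $q$ translations. So the colength is $q\cdot l(\Phi/R)$, where $R$ is
the $S$-span of the image of $E^{(d)}$ in $\Phi$.

For $\psi_w$, the ring $R$ is the span $R_1$ of the additive characters of $\F_q$, whatever $d$ is. For
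$\chi_{\alpha,w}$, it is the ring generated by $R_1$ and by its pullback along $s\mapsto s^d$.

Let $\omega\in\Phi$ be the Teichm\"uller character, with $\omega(0) = 0$. Then $1,\omega,\dots,\omega^{q-1}$
is a basis of $\Phi$. Identify $j\in[0,q-1]$ with its vector $(j_0,j_1,j_2)$ of $p$-adic digits, and write
$|j|$ for the sum of the entries. For $j\in[1,q-1]$, the Gauss sum
$\gamma_j := \sum_{b\neq0}\omega(b)^{-j}(\zeta^{\Tr b} - 1)$ has valuation $|j|$. For $j < q-1$ this is
Stickelberger's theorem (see e.g.\ \cite[Th.~3.4]{EHKX}), and $\gamma_{q-1} = -q$. Fourier inversion gives
\[
\zeta^{\Tr(bs)} - 1 = \frac1{q-1}\sum_{j\in[1,q-1]}\omega(b)^j\,\gamma_j\,\omega(s)^j\qquad(b\neq0),
\]
and the matrix $(\omega(b)^j)_{b,j}$ is invertible over $S$. Thus $R_1 = \bigoplus_jS\pi^{|j|}\omega^j$,
which is the $S$-algebra generated by $\pi\omega$, $\pi\omega^p$ and $\pi\omega^{p^2}$.

For $\chi_{\alpha,w}$, we conclude that $R = \bigoplus_jS\pi^{\ell_d(j)}\omega^j$. Here $\ell_d(0) = 0$, and
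for $j\geq1$, the number $\ell_d(j)$ is the least positive number of terms from $\{1,p,p^2,d,dp,dp^2\}$
whose sum is $j$ modulo $q-1$.

View the terms as vectors in $\Z_{\geq0}^3$. For $d = 2$, they are the unit vectors and their doubles. For
$d = p+1$, they are the unit vectors and the sums of two different ones. The least number of terms that
add up to a given vector $y$ is, respectively,
\[
\ell'_2(y) = \sum_a\lceil y_a/2\rceil,\qquad\qquad\ell'_{p+1}(y) = \max(y_0,y_1,y_2,\lceil|y|/2\rceil).
\]
To attain the second value, list the $|y|$ unit vectors in order and deal them cyclically into that many
boxes.

A nonzero $y$ with $y_0 + y_1p + y_2p^2\equiv j\pmod{q-1}$ reduces to the digit vector of $j$ by cyclic
carries. A carry lowers one entry by $p$ and raises the next by $1$, so it does not increase $\ell'_2$.
If a carry is needed, then $\max_ay_a\geq p > \max_aj_a$ and $|y| > |j|$, so
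$\ell'_{p+1}(y)\geq\ell'_{p+1}(j)$. Hence $\ell_d(j) = \ell'_d(j)$ in both cases.

It remains to sum over $j\in[0,p-1]^3$. For $d = 2$, we get $3p^2(p^2-1)/4$. For $d = p+1$, we write
\[
\ell'_{p+1}(j) = \lceil|j|/2\rceil + \sum_a\#\{b\geq1\mid 2b\leq2j_a - |j|\}.
\]
There are $(p^3-1)/2$ vectors with $|j|$ odd, so the first terms add up to $(3p^4 - 2p^3 - 1)/4$. There are
$\binom{p+2-2b}3$ vectors with $j_1 + j_2 + 2b\leq j_0$, so the second terms add up to
\[
3\sum_{b\in[1,(p-1)/2]}\binom{p+2-2b}3 = \frac{(p^2-1)(p^2-3)}{16}.
\]
The total is $(13p^4 - 8p^3 - 4p^2 - 1)/16$. It is prime to $p$, unlike the total for $d = 2$.
\end{Theorem}

For $p = 5$, the two colengths are $125\cdot450$ and $125\cdot439$.

\section{Modular}

\subsection{Brauer-Nesbitt}\label{SecBN}

Suppose that $g$ is invertible in $K$. Then $v(x_i)\leq v(g)$ by (\ref{PropTau}\,i). The hypothesis of
\cite[3.1]{K} asks $v(x_i)$ to exceed $v(g)$ by the exponent of $T^+/T$, so it can only hold if $T/S$ is
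unramified. The following version allows any ramification.

\begin{Proposition}
Let $n$ be invertible in $K$. Suppose that $K_i = K$ and $v(x_i/h) = v(n)$. Then $\Lambda_i$ is a direct
factor of $\Lambda$, isomorphic to $(T\wr H)_{n_i}$. If $V\tm X_i$ is a full $\Lambda$-lattice, its nonzero
submodules are the $V\rfk^j$, $j\geq0$. In particular, $V/V\rfk$ is simple.
\pf
By (\ref{LemTrace}\,ii), $B_i = \End_LX_i$. By (\ref{PropTau}\,i), $\eps_i\in\Lambda$, and $\Delta_i$ is
selfdual, hence maximal. So $\Delta_i = \End_TV$. In a $T$-basis of $V$, the element $u_\sigma$ acts as
$\sigma$ on the coordinates, followed by a unit of $\Delta_i$. This gives $\Lambda_i\cong(T\wr H)_{n_i}$.
The $\Delta_i$-submodules of $V$ are the $V\afk$, for ideals $\afk$ of $T$, and the nonzero $H$-stable
ideals are the powers of $\rfk$.
\end{Proposition}

\subsection{Counting simple modules}

In this section, \fbox{$f$, $n$ and $\bar S$ are arbitrary.} We follow the permutation argument behind the
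theorems of \textsc{Berman}, \textsc{Witt} and \textsc{Reynolds} \cite{Re}, with the Galois group of the
ground field replaced by the group $W$.

\begin{Notation}\label{NotW}\normalfont
Let $E := T/\qfk$, with algebraic closure $F$. Let $D\leq G$ be the stabilizer of $\qfk$, let $I$ be the
kernel of its operation on $E$, and let $I_{p'}$ be the set of $p'$-elements of $I$. Put
\[
W := \{(\rho,\gamma)\in D\times\Aut(F/\bar S)\mid y^\rho = y^\gamma\text{ for all }y\in E\},\qquad
R := (E\wr_fI)\otimes_EF,
\]
where $f$ is read modulo $\qfk$. The element $w = (\rho,\gamma)$ acts on the ring $R$ by
$(b\otimes y)^w := u_\rho^{-1}bu_\rho\otimes y^\gamma$.

Let $\mu$ be the group of roots of unity in $F$. Define $\kappa(\gamma)\in\prod_{\ell\neq p}\Z_\ell^\ast$
by $\zeta^\gamma = \zeta^{\kappa(\gamma)}$ for $\zeta\in\mu$. For $\sigma\in I_{p'}$, let
$\mathcal E_\sigma$ be the set of elements of $u_\sigma F^\ast$ of finite order prime to $p$. It is
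nonempty, since $F^\ast$ is divisible, and $\mu$ acts simply transitively on it. The group $W$ acts
compatibly on $I_{p'}$ and on $\mathcal E := \bigcup_\sigma\mathcal E_\sigma$ by
\[
\sigma\star w := (\rho^{-1}\sigma\rho)^{1/\kappa(\gamma)},\qquad\qquad a\star w := (a^w)^{1/\kappa(\gamma)}.
\]
Note that $(a\zeta)\star w = (a\star w)\zeta$ for $\zeta\in\mu$.

We call $\sigma\in I_{p'}$ \emph{$f$-regular} if its stabilizer in $W$ fixes one, and hence every,
$a\in\mathcal E_\sigma$. That is, $\rho^{-1}\sigma\rho = \sigma^{\kappa(\gamma)}$ has to imply
$a^w = a^{\kappa(\gamma)}$. If $f = 1$, then $a = u_\sigma$ shows that every $\sigma\in I_{p'}$ is
$f$-regular.
\end{Notation}

\begin{Lemma}\label{LemOrbits}
The simple $\Lambda$-modules correspond bijectively to the $W$-orbits of simple $R$-modules.
\pf
The ideal $\rfk\Lambda$ is nilpotent modulo $\pi$, so it lies in $\Jac\Lambda$. The primitive idempotents
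of $T/\rfk$ are permuted transitively by $G$. Hence $\Lambda/\rfk\Lambda$ is Morita equivalent to its corner
$E\wr_fD$. Lemma \ref{LemGraded} holds for any field and any cocycle. It matches the maximal ideals of this
corner with the $D$-orbits of maximal ideals of $E\wr_fI$. The maximal ideals of $E\wr_fI$ correspond in
turn to the $\Aut(F/E)$-orbits of maximal ideals of $R$. Finally, $W\to D$ is surjective with kernel
$\Aut(F/E)$.
\end{Lemma}

\begin{Theorem}\label{ThCount}
The number of simple $\Lambda$-modules equals the number of $W$-orbits of $f$-regular elements of $I_{p'}$.
\pf
Fix an injective homomorphism $\mu\to\mathbb C^\ast$, $\zeta\mapsto\hat\zeta$. Let $\mathcal V$ be the
space of functions $\phi : \mathcal E\to\mathbb C$ that are invariant under conjugation by the $u_\rho$,
$\rho\in I$, and satisfy $\phi(a\zeta) = \phi(a)\hat\zeta$. For a simple $R$-module $M$, let
$\phi_M\in\mathcal V$ send $a$ to the sum of the lifted eigenvalues of $a$ on $M$.

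The $\phi_M$ form a basis of $\mathcal V$. Indeed, $H^2(I,F^\ast)$ is annihilated by $|I|$ and $F^\ast$ is
divisible. So there are multiples $u'_\sigma\in u_\sigma F^\ast$ whose cocycle takes values in a finite
subgroup $\mu_0\leq\mu$. Then $\hat I := \bigcup_\sigma u'_\sigma\mu_0$ is a finite group. The simple
$R$-modules are those simple $F\hat I$-modules on which each $\zeta\in\mu_0$ acts as the scalar $\zeta$.
Restriction identifies $\mathcal V$ with the space of class functions on $\hat I_{p'}$ that transform
accordingly. Now apply Brauer's theorem that the irreducible Brauer characters form a basis of the class
functions on the $p'$-elements \cite[\S18.2]{Se}, or its ordinary version if $p = 0$.

Let $w = (\rho,\gamma)\in W$, and let $M^w$ be obtained from $M$ by transport of structure. The
eigenvalues of $a^w$ on $M^w$ are the $\kappa(\gamma)$th powers of those of $a$ on $M$. Hence
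\[
\phi_{M^w}(a\star w) = \phi_M(a).
\]
So $W$ permutes the basis $(\phi_M)_M$ as it permutes the simple modules. By (\ref{LemOrbits}), the number
we seek is $\dim\mathcal V^W$.

Since $I\times1\leq W$, the space $\mathcal V^W$ consists of all $\star$-invariant functions on $\mathcal E$
with $\phi(a\zeta) = \phi(a)\hat\zeta$. Over the orbit of $\sigma$, such a function is determined by its
value at one $a\in\mathcal E_\sigma$. This value is arbitrary if $\sigma$ is $f$-regular. Otherwise
$a\star w = a\zeta$ for some $w$ and some $\zeta\neq1$, and the value is zero.
\end{Theorem}

If $S$ is complete, this is also the number of indecomposable projective $\Lambda$-modules.

\begin{Corollary}\label{CorCount}
Let $f = 1$, let $\bar S$ be finite of order $q$, and let $\rho\in D$ induce $y\mapsto y^q$ on $E$. The
number of simple $T\wr G$-modules is the number of cycles of the permutation
$\sigma\mapsto\rho\sigma^q\rho^{-1}$ of the $p'$-classes of $I$.
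\pf
The image of $W$ in the permutations of $I_{p'}$ is generated by $I\times1$ and $(\rho,y\mapsto y^q)$.
\end{Corollary}

\begin{Example}\normalfont
In \cite[3.20]{K}, the symmetric group of degree $4$ acts on a sextic number field. For $p = 3$, the group
$I$ is the Klein four group and $D$ is dihedral of order $8$. The permutation in (\ref{CorCount})
interchanges two involutions and fixes the other two elements of $I$. So there are three simple modules,
as found there by computation. The formula \cite[3.14]{K} gives only the upper bound $4$.
\end{Example}

{\footnotesize\parskip0pt
}
\end{document}
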